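\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Pp}{\mathbb{P}^\bot}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nb}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\Lm}{\Lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\dot{\Delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\les}{\lesssim}
\allowdisplaybreaks

\begin{document}

\title[Compressible Navier--Stokes equations with large sound waves]{Global solutions to the isentropic compressible Navier--Stokes equations with large sound waves: the optimal range in dimensions two and three}
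\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic compressible Navier--Stokes equations in $\R^N$ near a constant state. Fang, Zhang and Zi constructed global solutions when the low frequencies of the density and of the potential velocity are small only in $\dot B^{N/2-1+\al}_{2,1}$, where $\al<\frac18$ if $N=2$, $\al\le\frac14$ if $N=3$, and $\al\le\frac{N-1}{2N}$ if $N\ge4$. We prove global existence and uniqueness for all $0<\al\le\min\{\frac{N-1}4,\frac12\}$, endpoint included. For genuinely nonlinear pressure laws we prove norm inflation when $\al>\frac{N-1}4$. The range is therefore optimal for $N=2,3$. In these dimensions the rest of the data may be taken in the critical $L^p$ spaces for every $2\le p<2N$. The proof combines bilinear and weighted estimates for waves with a localization to the distance that sound travels before it is damped.
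\end{abstract}
\maketitle

\section{Introduction}
The density $\rho$ and the velocity $u$ of a viscous isentropic gas in $\R^N$, $N\ge2$, satisfy
\begin{equation}\label{CNS}
\begin{cases}
\pr_t\rho+\dv(\rho u)=0,\\
\pr_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\nb P(\rho)=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
where $\cA=\mu\Delta+(\lambda+\mu)\nb\dv$, $\mu>0$, $\lambda+2\mu>0$, and $P$ is smooth. We consider solutions close to $(1,0)$, write $b=\rho-1$, and normalize $P'(1)=\lambda+2\mu=1$. The projectors on potential and on solenoidal fields are $\Pp=-\nb(-\Delta)^{-1}\dv$ and $\Pe=\mathrm{Id}-\Pp$.

Global solutions for small smooth data go back to Matsumura and Nishida \cite{MN}. Danchin \cite{D00} lowered the regularity to the critical level $(\dot B^{N/2-1}_{2,1}\cap\dot B^{N/2}_{2,1})\times\dot B^{N/2-1}_{2,1}$. Charve and Danchin \cite{CD}, Chen, Miao and Zhang \cite{CMZ10} and Haspot \cite{Ha} then took the high frequencies in $\dot B^{N/p}_{p,1}\times\dot B^{N/p-1}_{p,1}$, with
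\begin{equation}\label{oldp}
2\le p\le\min\Big\{4,\frac{2N}{N-2}\Big\},\qquad p<2N .
\end{equation}
The local problem in these spaces is well posed for $p<2N$ \cite{D14}, and ill posed beyond \cite{CMZ15,IO}. Recently Guo, Song and Yang \cite{GSY} obtained global solutions for $N=3$ and all $p<6$. They require the low frequencies of $(b_0,\rho_0u_0)$ to be small in $\dot B^{7/m-3}_{m,1}$, for suitable $m\ge2$. Chen and Guo \cite{CG} reached $p<\min\{2N,\frac{6N}{N-1}\}$ in every dimension, with a low frequency index below $\frac{3N}{2m}-\frac{N+1}2$. In all these results the low frequency index is at most the critical one, $\frac Nm-1$.

At low frequencies a \emph{larger} index is a \emph{weaker} assumption, and one may hope for a larger index because sound disperses. Dispersion is the basis of the low Mach number limit, see \cite{DG,D02,Fu}. Fang, Zhang and Zi \cite{FZZ} used it to prove that the low frequencies of $(b_0,\Pp u_0)$ need only be small in $\dot B^{N/2-1+\al}_{2,1}$. They assume that $\Pe u_0$ is small in $\dot B^{N/p-1}_{p,1}$, that the remaining high frequencies are small in the critical $L^2$ spaces, that \eqref{oldp} holds, and that $0<\al\le\frac{N-1}2(\frac12-\frac1p)$. For $N=2$ their uniqueness statement also needs $\Pe u_0\in\dot B^0_{2,1}$. We know of no later extension of their range of $\al$.

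How large can $\al$ be? We show that one can take
\[
\al_N:=\min\Big\{\frac{N-1}4,\frac12\Big\},
\]
and no more if $N=2$ or $3$. The comparison is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 & $N=2$ & $N=3$ & $N\ge4$\\ \hline
\cite{FZZ} & $\al<\frac18$ & $\al\le\frac14$ & $\al\le\frac{N-1}{2N}$\\
Theorem \ref{thm1} & $\al\le\frac14$ & $\al\le\frac12$ & $\al\le\frac12$\\
Norm inflation & $\al>\frac14$ & $\al>\frac12$ & $\al>\frac{N-1}4$
\end{tabular}
\end{center}

We measure the low frequencies in a norm that is slightly weaker than $L^2$. Fix $r\ge2$. For $j\le0$, let $\mathcal Q_j$ be the standard grid of cubes of side $4^{-j}$, and put
\[
\|f\|_{E_j}:=\Big(\sum_{Q\in\mathcal Q_j}\|f\|_{L^2(Q)}^r\Big)^{1/r}.
\]
Thus $E_j=L^2$ if $r=2$. We write $f_j=\dd_jf$ for the dyadic blocks, and
\[
s:=\frac N2-1+\al,\qquad \|f\|_{j,Y}:=\|f\|_{L^\infty_T(Y)}+4^j\|f\|_{L^1_T(Y)} .
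\]

\begin{defn}
The space $\cE_0$ consists of the pairs $(b,u)$ in $\mathcal S_h'$ for which
\[
\|(b,u)\|_{\cE_0}:=\sum_{j\le0}2^{js}\|(b_j,\Pp u_j)\|_{E_j}+\sum_{j\ge1}2^{j(\frac Np-1)}\|(2^jb_j,\Pp u_j)\|_{L^p}+\|\Pe u\|_{\dot B^{N/p-1}_{p,1}}
\]
is finite. The space $\cE(T)$ consists of the time dependent pairs whose blocks are continuous in time with values in $L^p$, and for which
\begin{align*}
\|(b,u)\|_{\cE(T)}:={}&\sum_{j\le0}2^{js}\|(b_j,\Pp u_j)\|_{j,E_j}+\sum_{j\in\Z}2^{j(\frac Np-1)}\|\Pe u_j\|_{j,L^p}\\
&+\sum_{j\ge1}2^{j(\frac Np-1)}\Big(2^j\|b_j\|_{L^\infty_T(L^p)\cap L^1_T(L^p)}+\|\Pp u_j\|_{j,L^p}\Big)
\end{align*}
is finite.
\end{defn}

Define $p^*$ and $q$ by
\[
\frac1{p^*}=\frac12-\frac1p,\qquad \frac1q=\min\Big\{\frac12,\ \frac2p,\ \frac1p+\frac1N\Big\}.
\]
Our main results are the following two theorems.

\begin{thm}\label{thm1}
Let $N\ge2$ and $2\le p<2N$. Assume that
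\begin{equation}\label{hyp}
0<\al\le\al_N,\qquad N\Big(\frac12-\frac1q\Big)\le\al,\qquad q\le r\le p,\qquad r<p^* .
\end{equation}
There are $c_0,C_0>0$, depending on $N,p,r,\al,\mu$ and $P$, with the following property. If $\|(b_0,u_0)\|_{\cE_0}\le c_0$, then \eqref{CNS} has a global solution with
\begin{equation}\label{bound}
\|(b,u)\|_{\cE(\infty)}\le C_0\|(b_0,u_0)\|_{\cE_0}.
\end{equation}
For every $T>0$ it is the only solution in $\cE(T)$.
\end{thm}

\begin{rem}\label{rem1}
(a) Under \eqref{oldp} we have $q=2$, so $r=2$ and every $\al\in(0,\al_N]$ are allowed. The data of \cite[Theorem 1.1]{FZZ} are therefore covered, with uniqueness also for $N=2$. Here the high frequencies are measured in $L^p$, both in the hypothesis and in the conclusion.

(b) If the first two conditions in \eqref{hyp} hold, then $r=q$ satisfies the others. With $\al=\al_N$ this gives all $p\in[2,2N)$ for $N=2,3$, and $p\le\min\{\frac{4N}{N-1},\frac{2N}{N-3}\}$ for $N\ge4$. Since $L^2\subset E_j$, it is enough that the low frequencies of $(b_0,\Pp u_0)$ be small in $\dot B^{1/4}_{2,1}$ if $N=2$, in $\dot B^{1}_{2,1}$ if $N=3$, and in $\dot B^{(N-1)/2}_{2,1}$ if $N\ge4$.

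(c) By \eqref{E2} below, it is also enough that they be small in $\dot B^{2N/r-N/2-1+\al}_{r,1}$. For $N=3$ and $\al=\frac12$ the index is $\frac6r-2$, which exceeds those of \cite{GSY,CG}. (Those papers allow some larger low frequency Lebesgue exponents, and \cite{CG} allows larger $p$ for $N\ge4$.) Taking $r=p$, we see that small data in
\[
(\dot B^{N/p-1}_{p,1}\cap\dot B^{N/p}_{p,1})\times\dot B^{N/p-1}_{p,1}
\]
give global solutions, with no further assumption, whenever $N(\frac12-\frac1p)\le\al_N$. For $N=3$ this means $2\le p\le3$.
\end{rem}

\begin{thm}\label{thm2}
Let $N\ge2$ and $\delta>0$. In each of the following cases there are nonzero Schwartz data with $\Pe u_0=0$, with Fourier support in $\{|\xi|\le\frac12\}$ and with $\|(b_0,u_0)\|_{\dot B^s_{2,1}}\le\delta$, which generate a smooth solution on some interval $[0,T]$ with the stated property.
\begin{enumerate}
\item[(i)] If $\al>\frac{N-1}4$ and $P''(1)\ne-2$, then $\|b_L\|_{L^1_T(\dot B^{s+2}_{2,1})}\ge\delta^{-1}$. If $N\ge3$, then also $\|b_L\|_{L^\infty_T(\dot B^{s}_{2,1})}\ge\delta^{-1}$.
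\item[(ii)] If $\al>\frac12$, then $\|(b,u)\|_{L^2_T(L^\infty)}\ge\delta^{-1}\|(b_0,u_0)\|_{\dot B^s_{2,1}}$.
\end{enumerate}
\end{thm}

\begin{rem}
The condition $P''(1)\neq-2$ is genuine nonlinearity. It holds for $P=\rho^\gamma/\gamma$, $\gamma\ge1$. Under this condition, for $N=2,3$, $r=2$, $p$ as in \eqref{oldp} and $\al>0$, \emph{the conclusion of Theorem \ref{thm1} holds if and only if $\al\le\frac{N-1}4$}. Indeed, for $\frac{N-1}4<\al\le1$, part (i) and Proposition \ref{uniq} contradict \eqref{bound}. For $\al>1$, in any dimension, small data need not have positive density.
\end{rem}

\begin{rem}
For $N\ge4$ and $r=2$, the solution of Theorem \ref{thm1} obeys the scale invariant bound $\|(b,u)\|_{L^2(L^\infty)}\les\|(b_0,u_0)\|_{\cE_0}$, see Remark \ref{str}. By (ii), $\frac12$ is the largest $\al$ for which this is true. We do not know whether \eqref{bound} itself holds for $N\ge4$ and $\frac12<\al\le\min\{1,\frac{N-1}4\}$. Also, Theorem \ref{thm2} disproves estimates. It does not assert that solutions blow up.
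\end{rem}

Let us explain the exponent and the method. A sound wave of frequency $\eps\ll1$ is damped after a time $\eps^{-2}$. During that time a beam of thickness $\eps^{-1}$ and width $\eps^{-3/2}$ does not spread, and it steepens like a solution of Burgers' equation once its amplitude exceeds $\eps$. At amplitude $\eps$ its $\dot B^s_{2,1}$ norm is $\eps^{\al-(N-1)/4}$. This leads to Theorem \ref{thm2}(i). Approximations of this kind are classical in nonlinear acoustics, see \cite{DKR}. The values $\frac N2+1-\al_N=\frac74$ and $2$ are the known regularity thresholds for quasilinear waves in dimensions two and three \cite{Li,ST}.

For Theorem \ref{thm1} we follow \cite{FZZ} in combining dissipation with dispersion, and we use Haspot's effective velocity \cite{Ha} at high frequencies. Three further ingredients are needed.
\begin{description}
\item[(i)] The Strichartz exponents are chosen separately for each interaction, so that they are no longer tied to $p$.
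\item[(ii)] For $N=3$ and $\al=\frac12$ one would need the false Strichartz estimate in $L^2_tL^\infty_x$. For two sound waves we replace it by the bilinear estimate of Klainerman and Machedon \cite{KM}. For a sound wave and a solenoidal field we use a weighted estimate, in which the weight is the maximal function in time of the solenoidal field.
\item[(iii)] A wave of frequency $2^j$ travels a distance $4^{-j}$ before it is damped. The linear flow is therefore bounded on $E_j$ without loss. The space $E_j$ also contains the products of $L^p$ functions that fail to be in $L^2$.
\end{description}

Section 2 collects the function space tools, and Section 3 the linear and dispersive estimates. The a priori estimates are proved in Section 4. Sections 5 and 6 contain the proofs of Theorems \ref{thm1} and \ref{thm2}. Two proofs are postponed to the Appendix.

\bigbreak\noindent{\bf Notation.}
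We put $f_L=\sum_{j\le0}f_j$, $f_H=f-f_L$, $\Lm=\sqrt{-\Delta}$, $B^\sigma=\dot B^\sigma_{p,1}$ and $s_N=\frac N2-1+\al_N\ge s$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Implicit constants never depend on $T$ or on dyadic indices, unless we say so.

\section{The functional tool box}
We use the homogeneous Littlewood--Paley decomposition of \cite[Chapter 2]{BCD}. The spectrum of $f_j$ lies in $2^j\cC$, where $\cC=\{\frac34\le|\xi|\le\frac83\}$, and $f=\sum_jf_j$ for $f\in\mathcal S_h'$. The Besov and Chemin--Lerner norms are
\[
\|f\|_{B^\sigma}=\sum_j2^{j\sigma}\|f_j\|_{L^p},\qquad \|f\|_{\widetilde L^\varrho_T(B^\sigma)}=\sum_j2^{j\sigma}\|f_j\|_{L^\varrho_T(L^p)} .
\]
The following standard estimates come from Bony's decomposition, see \cite[Chapter 2]{BCD}.

\begin{prop}\label{besov}
Let $2\le p<2N$. Then $B^{N/p}\subset L^\infty$ and
\begin{equation}\label{prod}
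\|fg\|_{B^\sigma}\les\|f\|_{B^{N/p}}\|g\|_{B^\sigma},\qquad\sigma\in\{\tfrac Np-1,\tfrac Np\}.
\end{equation}
If $F$ is smooth, $F(0)=0$ and $|f|\le\frac12$, then $\|F(f)\|_{B^{N/p}}\les\|f\|_{B^{N/p}}$. Both estimates hold in Chemin--Lerner spaces, with H\"older's rule for the time exponents in \eqref{prod}. Moreover,
\begin{equation}\label{comm}
\sum_j2^{j\frac Np}\|[\dd_j,u\cdot\nb]f\|_{L^p}+\|f\dv u\|_{B^{N/p}}\les\|\nb u\|_{L^\infty}\|f\|_{B^{N/p}}+\|f\|_{L^\infty}\|\nb u\|_{B^{N/p}} .
\end{equation}
\end{prop}

The norm of $E_j$ is monotone in $|f|$, and translations are uniformly bounded on $E_j$. Hence so is convolution with an $L^1$ function. The next lemma is proved in the Appendix.

\begin{lem}\label{lemE}
Let $j\le k\le0$. Then
\begin{gather}
\|f\|_{E_k}\le\|f\|_{E_j}\le C^{k-j}\|f\|_{E_k},\label{E1}\\
\|f\|_{E_j}\le4^{-jN(\frac12-\frac1m)}\|f\|_{L^m}\qquad(2\le m\le r).\label{E2}
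\end{gather}
If the spectrum of $f$ lies in $\{|\xi|\le C2^j\}$, then
\begin{equation}\label{E3}
\|f\|_{L^m}\les2^{jN(\frac12-\frac1m)}\|f\|_{E_j}\qquad(r\le m\le\infty).
\end{equation}
If $|\pr^\beta a(\xi)|\le4^{-j|\beta|}$ for $|\beta|\le N+1$, then $\|a(D)f\|_{E_j}\les\|f\|_{E_j}$.
\end{lem}

From now until Section 6 we assume \eqref{hyp}. It implies
\begin{equation}\label{cons}
r<4,\qquad\frac1r+\frac1p>\frac12,\qquad\frac1r-\frac1p\le\frac1N,\qquad\frac N{p^*}\le1+\al\le2-\al .
\end{equation}

\section{Preliminaries}
Set $I(b)=\frac b{1+b}$ and $K(b)=\frac{P'(1+b)}{1+b}-1$. Then \eqref{CNS} reads
\begin{equation}\label{sys}
\begin{cases}
\pr_tb+\dv u=f:=-u\cdot\nb b-b\dv u,\\
\pr_tu-\cA u+\nb b=g:=-u\cdot\nb u-K(b)\nb b-I(b)\cA u .
\end{cases}
\end{equation}
With $d=\Lm^{-1}\dv u$ we have $\Pp u=-\nb\Lm^{-1}d$ and
\begin{equation}\label{bd}
\pr_tb+\Lm d=f,\qquad\pr_td-\Delta d-\Lm b=\Lm^{-1}\dv g,\qquad\pr_t\Pe u-\mu\Delta\Pe u=\Pe g .
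\end{equation}
We also put $\phi=b+\ii d$, and
\[
F_j:=\|f_j+u\cdot\nb b_j\|_{L^p}+\big(\|\nb u\|_{L^\infty}+2^{-j}\|u\|_{L^\infty}\big)\|b_j\|_{L^p} .
\]

\begin{prop}\label{lin}
For $j\le0$,
\begin{equation}\label{linL}
\|\phi_j\|_{j,E_j}+\|(\pr_t-\ii\Lm)\phi_j\|_{L^1_T(E_j)}\les\|\phi_j(0)\|_{E_j}+\|(f_j,\Lm^{-1}\dv g_j)\|_{L^1_T(E_j)} .
\end{equation}
For $j\ge1$,
\begin{equation}\label{linH}
2^j\|b_j\|_{L^\infty_T(L^p)\cap L^1_T(L^p)}+\|\Pp u_j\|_{j,L^p}\les\|(2^jb_j,\Pp u_j)(0)\|_{L^p}+\int_0^T\big(2^jF_j+\|g_j\|_{L^p}\big)dt .
\end{equation}
For all $j$,
\begin{equation}\label{linP}
\|\Pe u_j\|_{j,L^p}+\|\pr_t\Pe u_j\|_{L^1_T(L^p)}\les\|\Pe u_j(0)\|_{L^p}+\|\Pe g_j\|_{L^1_T(L^p)} .
\end{equation}
\end{prop}

\begin{proof}
Estimate \eqref{linP} is the usual one for the heat equation. The linear system for $(b,d)$ has symbol
\[
M(\xi)=\begin{pmatrix}0&-|\xi|\\ |\xi|&-|\xi|^2\end{pmatrix}.
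\]
On any bounded set of frequencies, the Lyapunov function $|\hat b|^2+|\hat d|^2-c|\xi|\operatorname{Re}(\hat b\bar{\hat d})$, with $c$ small, gives $|e^{tM(\xi)}|\les e^{-c'|\xi|^2t}$. For $|\xi|\approx2^j\les1$ and $\beta\ne0$ we have $|\pr^\beta M|\les2^{j(1-|\beta|)}$. Differentiating by Duhamel's formula, we obtain
\[
|\pr_\xi^\beta e^{tM(\xi)}|\les(t+2^{-j})^{|\beta|}e^{-c4^jt}\les4^{-j|\beta|}e^{-c4^jt/2}.
\]
By Lemma \ref{lemE}, $e^{tM(D)}$ has norm $\les e^{-c4^jt/2}$ on functions of $E_j$ with spectrum in $2^j\cC$. This bounds $\|\phi_j\|_{j,E_j}$. Then \eqref{linL} follows from
\[
(\pr_t-\ii\Lm)\phi_j=\ii\Delta d_j+f_j+\ii\Lm^{-1}\dv g_j .
\]

For \eqref{linH} we use the effective velocity $w=\Pp u+\nb(-\Delta)^{-1}b$ of \cite{Ha}. It satisfies
\begin{gather*}
\pr_tw-\Delta w=\Pp g+\nb(-\Delta)^{-1}(f-b)+w,\\
\pr_tb_j+u\cdot\nb b_j+b_j=(f_j+u\cdot\nb b_j)-\dv w_j .
\end{gather*}
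Note that $2^{-j}\|f_j\|_{L^p}\les2^jF_j$. The heat estimate and the $L^p$ energy estimate give
\begin{align*}
\|w_j\|_{j,L^p}&\les\|w_j(0)\|_{L^p}+\int_0^T\big(2^jF_j+\|g_j\|_{L^p}+2^{-j}\|b_j\|_{L^p}+\|w_j\|_{L^p}\big)dt,\\
\|b_j\|_{L^\infty_T(L^p)\cap L^1_T(L^p)}&\les\|b_j(0)\|_{L^p}+\int_0^T\big(F_j+2^j\|w_j\|_{L^p}\big)dt .
\end{align*}
Add a small multiple of $2^j$ times the second line to the first. For $j$ larger than some $j_1$ the linear terms are absorbed, and \eqref{linH} follows. For $1\le j\le j_1$, the derivative bounds above show that the kernel of $e^{tM(D)}$, localized near $2^j\cC$, has $L^1$ norm $\les e^{-ct}$. Since $\|f_j\|_{L^p}\les F_j$ for these $j$, Duhamel's formula gives \eqref{linH} again.
\end{proof}

We turn to dispersion. Let $\widetilde\cC=\{\frac12\le|\xi|\le3\}$. If $\psi_0$ has spectrum in $2^l\widetilde\cC$, the Strichartz estimates \cite{KT} state that
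\begin{equation}\label{Str}
\|e^{\ii t\Lm}\psi_0\|_{L^\varrho(\R;L^m)}\les2^{l(\frac N2-\frac Nm-\frac1\varrho)}\|\psi_0\|_{L^2}
\end{equation}
for $\varrho,m\ge2$ with $\frac2\varrho\le(N-1)(\frac12-\frac1m)$ and $(\varrho,m,N)\ne(2,\infty,3)$.

Put $\overline p=\max\{p,\frac N2\}$. Put $\underline p=p$ if $p<N$. If $p\ge N$, fix $\underline p<N$ sufficiently close to $N$. We shall use the three pairs
\begin{equation}\label{pairs}
(p_1,p_2)\in\{(p,p),\ (p,\overline p),\ (\underline p,p)\}.
\end{equation}
By \eqref{cons} and $r\le p$, each of them satisfies
\begin{equation}\label{sumQ}
\frac1r+\frac1{p_2}\ge\max\Big\{\frac12,\frac1{p_1}\Big\}.
\end{equation}
The next proposition is proved in the Appendix.

\begin{prop}\label{free}
Let $l\le0$ and let $J$ be an interval with $|J|\le4^{-l}$. Let $\psi=e^{\ii t\Lm}\psi_0$ and $\psi'=e^{\ii t\Lm}\psi_0'$, where $\psi_0$ has spectrum in $2^l\widetilde\cC$. Then, for the pairs \eqref{pairs} and for $G=G(x)$,
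\begin{align}
\|\psi\psi'\|_{L^2(J\times\R^N)}&\les2^{ls_N}\|\psi_0\|_{L^2}\|\psi_0'\|_{L^2},\label{f1}\\
\|G\psi\|_{L^2(J;L^{p_1})}&\les2^{l(s_N+\frac N{p_2}-\frac N{p_1})}\|G\|_{L^{p_2}}\|\psi_0\|_{L^2}.\label{f2}
\end{align}
\end{prop}

We transfer these estimates to forced waves with values in $E_j$. Write
\[
[\psi]_{J,Y}:=|J|^{-1}\|\psi\|_{L^1(J;Y)}+\|(\pr_t-\ii\Lm)\psi\|_{L^1(J;Y)} .
\]

\begin{prop}\label{forced}
Let $\psi$ have spectrum in $2^l\cC$, with $l\le0$. If $|J|\le4^{-l}$, then for the pairs \eqref{pairs},
\begin{equation}\label{g2}
\|G\psi\|_{L^2(J;L^{p_1})}\les2^{l(s_N+\frac N{p_2}-\frac N{p_1})}\|G\|_{L^{p_2}}[\psi]_{J,E_l}.
\end{equation}
If $2k\le l\le k\le0$, $|J|\le4^{-k}$ and $\psi'$ has spectrum in $2^k\cC$, then
\begin{equation}\label{g1}
\|\psi\psi'\|_{L^2(J\times\R^N)}\les2^{ls_N}[\psi]_{J,E_k}[\psi']_{J,E_k}.
\end{equation}
\end{prop}

\begin{proof}
Choose $t_0\in J$ with $\|\psi(t_0)\|_{L^2}\le|J|^{-1}\|\psi\|_{L^1(J;L^2)}$. Duhamel's formula from $t_0$ and Minkowski's inequality show that \eqref{f1} and \eqref{f2} hold for any functions with the same spectra, if the norms of the data are replaced by $[\,\cdot\,]_{J,L^2}$.

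Fix a Schwartz function $\chi$ with spectrum in $B(0,\frac14)$ and $|\chi|\ge1$ on $[0,1]^N$. Let $R=4^{-k}$, with $k\le0$, $R\ge2^{-l}$ and $R\ge|J|$. For $Q=x_Q+[0,R)^N\in\mathcal Q_k$ put
\[
\chi_Q=\chi\Big(\frac{x-x_Q}R\Big),\qquad\omega_Q=\Big(1+\frac{|x-x_Q|}R\Big)^{-N-1}.
\]
Both $\psi$ and $\chi_Q\psi$ have spectrum in $2^l\widetilde\cC$. On such functions $\Lm$ is the convolution with $2^{l(N+1)}\Gamma(2^l\cdot)$, for a fixed $\Gamma\in\mathcal S$. Since
\[
|\chi_Q(x)-\chi_Q(y)|\les R^{-1}|x-y|(1+2^l|x-y|)^{N+1}\omega_Q(y),
\]
we get $\|[\Lm,\chi_Q]\psi\|_{L^2}\les R^{-1}\|\omega_Q\psi\|_{L^2}$. Also $\sum_Q\|\omega_QF\|_{L^2}^r\les\|F\|_{E_k}^r$ for every $F$. As $R^{-1}\le|J|^{-1}$, Minkowski's inequality gives
\begin{equation}\label{loc}
\Big(\sum_{Q\in\mathcal Q_k}[\chi_Q\psi]_{J,L^2}^r\Big)^{1/r}\les[\psi]_{J,E_k}.
\end{equation}

For \eqref{g2}, take $k=l$. The left side is at most the $\ell^{\min\{2,p_1\}}$ norm in $Q$ of the quantities $\|(1_QG)\chi_Q\psi\|_{L^2(J;L^{p_1})}$. Apply \eqref{f2} to each of them, and sum by H\"older's inequality, \eqref{sumQ} and \eqref{loc}. For \eqref{g1}, apply \eqref{f1} to $\chi_Q\psi$ and $\chi_Q\psi'$ for $Q\in\mathcal Q_k$. Then sum in $\ell^2$, using $r\le4$ and \eqref{loc} for both factors.
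\end{proof}

\section{A priori estimates}
In this section $(b,u)$ is a solution on $[0,T]$, and
\[
X=X(T):=\|(b,u)\|_{\cE(T)}+\sum_{j\le0}2^{js}\|(\pr_t-\ii\Lm)\phi_j\|_{L^1_T(E_j)}+\|\pr_t\Pe u\|_{L^1_T(B^{N/p-1})}.
\]
We assume that $X\le\varepsilon_0$, where $\varepsilon_0$ is a small constant. We denote by $(c_j)$ a nonnegative sequence with $\sum_jc_j\les X$, which may be enlarged finitely many times. We write
\[
v=\Pe u,\qquad z=\Pp u_L,\qquad h=u-z .
\]

\subsection{Nonlinear estimates}
We distinguish two kinds of dyadic blocks. A \emph{wave block} of index $j\le0$ is a sum of boundedly many functions $\psi$ or $\bar\psi$, where each $\psi$ has spectrum in $2^j\cC$ and
\begin{equation}\label{W}
\|\psi\|_{j,E_j}+\|(\pr_t-\ii\Lm)\psi\|_{L^1_T(E_j)}\les c_j2^{-js}.
\end{equation}
Our product estimates involve only moduli, so we may always assume that a wave block itself satisfies \eqref{W}. A \emph{parabolic block} of index $j\in\Z$ is a function $\zeta$ with spectrum in $2^j\cC$ such that
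\begin{equation}\label{Pb}
\|\zeta\|_{L^2_T(L^p)}\les c_j2^{-j\frac Np},\qquad\text{and}\qquad\|\zeta\|_{L^1_T(L^p)}\les c_j2^{-j(\frac Np+1)}\quad\text{if }j\le5 .
\end{equation}
Both classes are stable under translations and under $2^{-j}\nb$. For $j\le0$, the functions $b_j$, $d_j$ and $\Pp u_j$ are wave blocks. For $j\ge1$, $b_j$ and $\Pp u_j$ are parabolic blocks, and so is $v_j$ for every $j$.

By \eqref{E3}, a wave block satisfies
\begin{equation}\label{Z}
\|\psi\|_{L^\varrho_T(L^m)}\les c_j2^{j(1-\al-\frac Nm-\frac2\varrho)}\qquad(1\le\varrho\le\infty,\ r\le m\le\infty).
\end{equation}
Since $\al\le\frac12$, it follows that
\begin{equation}\label{basic}
\begin{split}
&\|(b,z)\|_{\widetilde L^\infty_T(B^{N/p})\cap\widetilde L^4_T(B^{N/p})}+\|(\nb b_L,\nb z)\|_{L^{4/3}_T(B^{N/p})\cap L^2_T(B^{N/p})}\\
&\qquad+\|b_H\|_{L^1_T(B^{N/p})\cap L^2_T(B^{N/p})}+\|h\|_{L^2_T(B^{N/p})}+\|\nb h\|_{L^1_T(B^{N/p})}\les X .
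\end{split}
\end{equation}
In particular $|b|\le\frac12$ if $\varepsilon_0$ is small.

\begin{lem}\label{coef}
Let $F$ be smooth with $F(0)=0$. Then
\begin{equation}\label{Fb}
\|F(b)\nb b_L\|_{L^1_T(B^{N/p})}+\|F(b)\nb b_H\|_{L^1_T(B^{N/p-1})}\les X^2 .
\end{equation}
Moreover $\|\dd_jF(b)\|_{L^\infty_T(L^p)}\les c_j2^{-jN/p}$, and $\dd_jF(b)$ is the sum of a parabolic block and, if $j\le0$, a wave block.
\end{lem}

\begin{proof}
By Proposition \ref{besov}, $F(b)$ obeys the bounds on $b$ in the first term of \eqref{basic}. So \eqref{Fb} follows from \eqref{prod}, with time exponents $(4,\frac43)$ and $(\infty,1)$. Write $F(b)=F'(0)b+\widetilde F(b)$, where $\widetilde F(b)=bF_1(b)$ and $F_1(0)=0$. With time exponents $(4,4)$ we get $\|\widetilde F(b)\|_{\widetilde L^2_T(B^{N/p})}\les X^2$. Finally, \eqref{Fb} applies to $\nb\widetilde F(b)=\widetilde F'(b)\nb b$, and gives
\[
\sum_{j\le5}2^{j(\frac Np+1)}\|\dd_j\widetilde F(b)\|_{L^1_T(L^p)}\les X^2 .
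\]
Hence the blocks of $\widetilde F(b)$ are parabolic.
\end{proof}

In the next two lemmas, a \emph{$k$-partition} is a partition of $[0,T]$ into intervals $J$ with $\frac124^{-k}\le|J|\le4^{-k}$. If $T<4^{-k}$, it is the single interval $[0,T]$. For a wave block $\psi$ of index $l$, \eqref{W} gives
\begin{equation}\label{tile}
\sup_{J\subset[0,T]}[\psi]_{J,E_l}+\sum_{J\text{ in an $l$-partition}}[\psi]_{J,E_l}\les c_l2^{-ls}.
\end{equation}

\begin{lem}\label{ww}
Let $\psi$ and $\psi'$ be wave blocks of indices $l\le k$. Then
\[
\|\psi\psi'\|_{L^1_T(E_k)}\les c_lc_k2^{-k(s+1)} .
\]
If $k-l\le5$, the same bound holds in $L^1_T(L^2)$.
\end{lem}

\begin{proof}
Let $l\ge2k$, and take a $k$-partition. By \eqref{g1}, \eqref{E1}, \eqref{tile} and $s\le s_N$,
\[
\|\psi\psi'\|_{L^1_T(L^2)}\les\sum_J2^{-k}2^{ls_N}[\psi]_{J,E_l}[\psi']_{J,E_k}\les c_lc_k2^{-k(s+1)} .
\]
Let $l<2k$. Then $\|\psi\|_{L^\infty_T(L^\infty)}\les c_l2^{l/2}\le c_l2^k$, while $\|\psi'\|_{L^1_T(E_k)}\les c_k2^{-k(s+2)}$. This proves the first bound. If also $k-l\le5$, then $l$ and $k$ are bounded, and we use \eqref{Z} with $m=4$ for both factors.
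\end{proof}

\begin{lem}\label{wv}
For any components of $z$ and $\nb v$, we have $\|z\,\nb v\|_{L^1_T(B^{N/p-1})}\les X^2$.
\end{lem}

\begin{proof}
It suffices to prove $\|\psi\nb v_k\|_{L^1_T(B^{N/p-1})}\les c_lc_k$ for a wave block $\psi$ of index $l$.

\emph{Case $k\ge l+6$.} The product has frequencies of size $2^k$, so we need to bound it in $L^1_T(L^p)$ by $c_lc_k2^{k(1-N/p)}$. If $k\ge1$, use $\|\psi\|_{L^\infty_T(L^\infty)}\les c_l$. If $k\le0$, take a $k$-partition and put
\[
G_J=\sup_{t\in J}|\nb v_k|\le\frac1{|J|}\int_J|\nb v_k|\,dt+\int_J|\pr_t\nb v_k|\,dt .
\]
Then $\sum_J\|G_J\|_{L^p}\les c_k2^{k(2-N/p)}$. By \eqref{g2} with the pair $(p,p)$ and \eqref{tile},
\[
\|G_J\psi\|_{L^1(J;L^p)}\les2^{-k}c_l\|G_J\|_{L^p}.
\]
Summing over $J$ gives the claim.

\emph{Case $k\le l+5$.} Put $G=\sup_{t\le T}|\nb v_k|\le|\nb v_k(0)|+\int_0^T|\pr_t\nb v_k|\,dt$. By Bernstein's inequality, $\|G\|_{L^{p_2}}\les c_k2^{k(2-N/p_2)}$ for $p_2\ge p$. Summing \eqref{g2} over an $l$-partition, we find
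\[
\|\psi\nb v_k\|_{L^1_T(L^{p_1})}\les c_lc_k\,2^{l(1-\frac N{p_1})}2^{(k-l)(2-\frac N{p_2})}.
\]
If $k\le l-6$, the product has frequencies of size $2^l$. We take the pair $(p,\overline p)$, for which $N/\overline p\le2$. If $|k-l|\le5$, we take the pair $(\underline p,p)$. We then use Bernstein's inequality and $\sum_{j\le l+C}2^{j(N/\underline p-1)}\les2^{l(N/\underline p-1)}$, which holds since $\underline p<N$.
\end{proof}

We can now estimate the source terms of the low frequency waves.

\begin{lem}\label{low}
We have $\sum_{j\le0}2^{js}\|(f_j,\Lm^{-1}\dv g_j)\|_{L^1_T(E_j)}\les X^2$.
\end{lem}

\begin{proof}
Every term of $f$ and $g$ has the form $\theta\,\mathcal DU$. Here $\theta$ is $b$, $K(b)$, $I(b)$ or a component of $u$, and $U$ is $b$ or $u$. The operator $\mathcal D$ has constant coefficients and is homogeneous of order one, except that $\mathcal D=\cA$ when $\theta=I(b)$. By Lemma \ref{coef}, the blocks of $\theta$ and $U$ are sums of wave blocks and parabolic blocks. Let $\Pi_j=\dd_j$ for the terms of $f$, and $\Pi_j=\Lm^{-1}\dv\dd_j$ for those of $g$. Considering spectra, we have
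\begin{equation}\label{para}
\begin{split}
\Pi_j(\theta\,\mathcal DU)={}&\sum_{l\le j-5}\theta_l\,\Pi_j\mathcal DU+\sum_{l\le j-5}\ \sum_{|k-j|\le2}[\Pi_j,\theta_l]\mathcal DU_k\\
&+\sum_{l\ge j-4}\ \sum_{k\le l+5}\Pi_j(\theta_l\,\mathcal DU_k).
\end{split}
\end{equation}

\emph{The first sum.} The factor $\Pi_j\mathcal DU$ is a derivative of $b_j$ or $d_j$, or a multiple of $\Lm b_j$ or $\Lm d_j$, or $\Delta d_j$. In each case it equals $2^j\psi'$, with $\psi'$ a wave block of index $j$. For the wave part of $\theta_l$ we apply Lemma \ref{ww}. For its parabolic part $\zeta$ we use
\begin{equation}\label{pw}
\|\zeta\psi'\|_{L^1_T(E_j)}\le\|\zeta\|_{L^2_T(L^\infty)}\|\psi'\|_{L^2_T(E_j)}\les c_lc_j2^{-j(s+1)} .
\end{equation}
Thus each term contributes $\les c_lc_j$.

\emph{The other two sums.} Put $n=\max\{l,k\}$ and $n'=\min\{l,k\}$. If $\Gamma_j$ is the kernel of $\Pi_j$, then
\[
[\Pi_j,\theta_l]F(x)=-\int_0^1\!\!\int\Gamma_j(y)\,y\cdot\nb\theta_l(x-\tau y)\,F(x-y)\,dy\,d\tau,\qquad\||y|\Gamma_j\|_{L^1}\les2^{-j}.
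\]
So if $\mathcal D$ has order one, each term is a superposition, of bounded total mass, of expressions $2^{n'}\Xi$ or $2^{n'}\Pi_j\Xi$, where $\Xi$ is a product of two blocks of indices $l$ and $k$. If $\mathcal D=\cA$ there is a further factor $2^k$, which is harmless when $n\le5$. A nonzero term falls under one of two alternatives:
\begin{itemize}
\item[(A)] $|j-n|\le2$, and hence $n\le2$;
\item[(B)] the term is in the last sum, $|l-k|\le5$ and $j\le n+4$.
\end{itemize}
We show that, for fixed $(l,k)$, the contribution of all $j$ is $\les c_lc_k$. Since $s>0$ and $L^2\subset E_j$, this follows whenever
\begin{equation}\label{goal}
2^{n'}\|\Xi\|_{L^1_T(L^2)}\les c_lc_k2^{-ns}.
\end{equation}
Under (A), if $n\le0$, the same bound in $L^1_T(E_n)$ suffices by \eqref{E1}.

\emph{Two wave blocks.} This is Lemma \ref{ww}.

\emph{A wave block $\psi$ of index $n_1$ and a parabolic block $\zeta$ of index $n_2$.} Here $n\le5$. If $n_1>n_2+5$, we are in case (A) and we argue as in \eqref{pw}. If $n_1\le n_2+5$, then \eqref{Z} and \eqref{Pb} give
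\[
2^{n'}\|\psi\|_{L^\infty_T(L^{p^*})}\|\zeta\|_{L^1_T(L^p)}\les c_lc_k\,2^{n_1(2-\al-\frac N{p^*})}2^{-n_2(\frac Np+1)} .
\]
The first exponent is nonnegative by \eqref{cons}, so \eqref{goal} holds.

\emph{Two parabolic blocks.} By \eqref{E2} and the second condition in \eqref{hyp},
\begin{equation}\label{Lq}
2^{js}\|F\|_{E_j}\le2^{j(\frac Nq-1)}\|F\|_{L^q}\qquad(j\le0).
\end{equation}
In case (A), let $\frac1m=\frac1q-\frac1p$. By the definition of $q$, we have $m\ge p$ and $m\ge N$. Estimate the lower block in $L^2_T(L^m)$ and the higher one in $L^2_T(L^p)$. This gives
\[
2^{n'}\|\Xi\|_{L^1_T(L^q)}\les c_lc_k2^{n'(1-\frac Nm)}2^{-n\frac Np}\le c_lc_k2^{n(1-\frac Nq)},
\]
which suffices by \eqref{Lq}. In case (B),
\[
2^{n'}\|\Xi\|_{L^1_T(L^{p/2})}\les c_lc_k2^{n(1-\frac{2N}p)} .
\]
If $\mathcal D=\cA$ and $n\ge6$, then $k\ge1$, and $\theta_l\cA u_k$ obeys this same bound, by taking $\theta_l$ in $L^\infty_T(L^p)$ and $\cA u_k$ in $L^1_T(L^p)$. We now use \eqref{Lq} and Bernstein's inequality from $L^{p/2}$ to $L^q$. The total contribution is at most $Cc_lc_k\sum_{j\le n+4}2^{(j-n)(2N/p-1)}$, which is $\les c_lc_k$ because $p<2N$.
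\end{proof}

The last lemma treats the solenoidal part and the high frequencies.

\begin{lem}\label{high}
We have
\[
\|\Pe g\|_{L^1_T(B^{N/p-1})}+\sum_{j\ge1}2^{j(\frac Np-1)}\int_0^T\big(2^jF_j+\|g_j\|_{L^p}\big)dt\les X^2 .
\]
\end{lem}

\begin{proof}
We use \eqref{prod} and \eqref{basic} throughout. The products $h\cdot\nb h$, $I(b)\cA h$ and $I(b)\cA z$ are $O(X^2)$ in $L^1_T(B^{N/p-1})$, with time exponents $(2,2)$, $(\infty,1)$ and $(4,\frac43)$. The products $z\cdot\nb z$, $z\cdot\nb h$ and $h\cdot\nb z$ are $O(X^2)$ in $L^1_T(B^{N/p})$, with exponents $(4,\frac43)$, $(\infty,1)$ and $(2,2)$. Together with \eqref{Fb}, this bounds the sum involving $g_j$, $j\ge1$.

The fields $z$ and $h-v$ are curl free, so
\[
z\cdot\nb z+z\cdot\nb h+h\cdot\nb z=\nb\big(\tfrac12|z|^2+h\cdot z\big)+\sum_{m=1}^Nz^m(\pr_mv-\nb v^m).
\]
The term $K(b)\nb b$ is also a gradient. Hence the bound on $\Pe g$ follows from Lemma \ref{wv}.

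Finally $f_j+u\cdot\nb b_j=-[\dd_j,u\cdot\nb]b-\dd_j(b\dv u)$. By \eqref{comm},
\[
\sum_{j\ge1}2^{j\frac Np}F_j\les\|\nb u\|_{B^{N/p}}\|b\|_{B^{N/p}}+\|u\|_{L^\infty}\sum_{j\ge1}2^{j\frac Np}\|b_j\|_{L^p}.
\]
Split $u=z+h$ and integrate in time. We use the exponents $(\frac43,4)$ and $(1,\infty)$ in the first product, and $(\infty,1)$ and $(2,2)$ in the second.
\end{proof}

\subsection{Estimates of $X(T)$}
Multiply \eqref{linL} by $2^{js}$, and \eqref{linH} and \eqref{linP} by $2^{j(N/p-1)}$. Summing over $j$ and using Lemmas \ref{low} and \ref{high}, we obtain the following.

\begin{prop}\label{apriori}
There are $\varepsilon_0,C_1>0$, independent of $T$, such that $X(T)\le\varepsilon_0$ implies
\[
X(T)\le C_1\big(\|(b_0,u_0)\|_{\cE_0}+X(T)^2\big).
\]
\end{prop}

\section{Proof of Theorem \ref{thm1}}
\subsection{The global existence}
We use the following result of Danchin \cite{D07}, in the form given in \cite[Theorem 5.1]{FZZ}.

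\begin{thm}\label{local}
Let $b_0\in\dot B^{N/2}_{2,1}$, $u_0\in\dot B^{N/2-1}_{2,1}$ and $\inf\rho_0>0$. For some $T>0$, \eqref{CNS} has a unique solution with $\inf\rho>0$ that is continuous in time with values in these spaces and satisfies
\[
b\in\widetilde L^\infty_T(\dot B^{N/2}_{2,1}),\qquad u\in\widetilde L^\infty_T(\dot B^{N/2-1}_{2,1})\cap L^1_T(\dot B^{N/2+1}_{2,1}).
\]
It continues beyond $T$ if $b\in L^\infty_T(\dot B^{N/2}_{2,1})$, $\inf\rho>0$ and $\nb u\in L^1_T(L^\infty)$.
\end{thm}

\noindent{\bf Step (I): Approximation of the data.}
We claim that $L^2$ pairs with compact spectrum in $\R^N\setminus\{0\}$ are dense in $\cE_0$. After a frequency truncation, we may assume that $U=(b_0,u_0)\in L^p$ has such a spectrum. Only finitely many blocks are then involved, and on them the norm of $E_j$ is equivalent to that of $L^r$, by \eqref{E2} and \eqref{E3}.

Let $\chi_R=\chi(\cdot/R)$, where $\chi$ is real, $\chi(0)=1$ and $\hat\chi\in C_c^\infty$. Then $\chi_RU\in L^2$ and $\chi_RU\to U$ in $L^p$ as $R\to\infty$. For $j\le0$ and $\Pi=\dd_j\operatorname{diag}(1,\Pp)$, we have $\chi_R\Pi U\to\Pi U$ in $L^r$. With $\frac1m=\frac1r-\frac1p\le\frac1N$ and $R\ge1$,
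\[
\|[\Pi,\chi_R]U\|_{L^r}\les_j\|\nb\chi_R\|_{L^m}\|U\|_{L^p}\les\|U\|_{L^p}.
\]
This commutator tends to zero on $\mathcal S$, and hence on $L^p$. Thus $\chi_RU\to U$ in $\cE_0$, which proves the claim.

\medskip\noindent{\bf Step (II): The approximate solutions are global.}
Take small data of this kind, and let $[0,T^*)$ be the maximal interval given by Theorem \ref{local}. For $T<T^*$, \eqref{prod} with $p=2$ shows that $f$, $g$ and $\pr_tb$ belong to $L^1_T(\dot B^{N/2-1}_{2,1})$. Hence $X(T)$ is finite and continuous in $T$, and it tends to $\|(b_0,u_0)\|_{\cE_0}$ as $T\to0$. If $c_0$ is small, Proposition \ref{apriori} and a continuity argument give
\begin{equation}\label{unif}
X(T)\le C_0\|(b_0,u_0)\|_{\cE_0}\qquad(T<T^*).
\end{equation}

Suppose that $T^*<\infty$. By \eqref{basic}, $\rho\ge\frac12$, and $\Theta:=1+\|\nb u\|_{L^\infty}+\|u\|_{B^{N/p}}^2$ is integrable on $(0,T^*)$. Bony's decomposition gives
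\begin{align*}
\|u\cdot\nb u\|_{\dot B^{N/2-1}_{2,1}}&\les\|u\|_{B^{N/p}}\|u\|_{\dot B^{N/2-1}_{2,1}}^{1/2}\|u\|_{\dot B^{N/2+1}_{2,1}}^{1/2},\\
\|I(b)\cA u\|_{\dot B^{N/2-1}_{2,1}}&\les\|b\|_{B^{N/p}}\|u\|_{\dot B^{N/2+1}_{2,1}}+\|\nb u\|_{L^\infty}\|b\|_{\dot B^{N/2}_{2,1}} .
\end{align*}
The remainder terms here are estimated in $L^{2p/(p+2)}$, where their regularity index $\frac Np+\frac N2-1$ is positive. Put
\[
Y(t)=\|b\|_{L^\infty_t(\dot B^{N/2}_{2,1})},\qquad Z(t)=\|u\|_{L^\infty_t(\dot B^{N/2-1}_{2,1})\cap L^1_t(\dot B^{N/2+1}_{2,1})}.
\]
Use the heat estimate for $u$, treating the pressure as a source, and \eqref{comm} with $p=2$ for $b$. Since $\|b\|_{B^{N/p}}$ is small, we get
\[
Z(t)\les Z(0)+\int_0^t\Theta\,(Y+Z)\,d\tau,\qquad Y(t)\les Y(0)+Z(t)+\int_0^t\Theta\,Y\,d\tau .
\]
By Gronwall's lemma $Y$ is bounded on $[0,T^*)$. This contradicts Theorem \ref{local}, so $T^*=\infty$.

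\medskip\noindent{\bf Step (III): Passage to the limit.}
Let $(b^n,u^n)$ be the solutions for data converging to $(b_0,u_0)$ in $\cE_0$. They satisfy \eqref{unif}. Fix $T$. Each block $(b^n_j,u^n_j)$ is bounded in $L^\infty_T(L^p)$, and its time derivative is bounded in $L^1_T(L^p)$ by \eqref{sys} and the estimates of Section 4. So a subsequence of each block converges in $L^2_{loc}$, by the Aubin--Lions--Simon lemma. The high frequency tails are uniformly small in $L^2_T(L^p)$, and the low frequency tails in $L^\infty_T(L^\infty)$. Along a subsequence, therefore, $(b^n,u^n)\to(b,u)$ in $L^2_{loc}([0,\infty)\times\R^N)$, with $|b^n|\le\frac12$.

By \eqref{prod}, $\rho_0^nu_0^n\to\rho_0u_0$ in $B^{N/p-1}+B^{N/p}$. We can thus pass to the limit in the weak form of \eqref{CNS}, and Fatou's lemma gives \eqref{bound}. The equations give $\pr_tb,\ \pr_t(\rho u)\in L^1_T(B^{N/p-1})$. Since $b\in\widetilde L^\infty_T(B^{N/p})$, it follows that $b\in C([0,T];B^{N/p})$. Then \eqref{prod} gives $u\in C([0,T];B^{N/p-1}+B^{N/p})$. This proves existence.

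\begin{rem}\label{str}
Let $r=2$, and let $(\varrho,m)$ be as in \eqref{Str}. Duhamel's formula, \eqref{unif} and Fatou's lemma give
\[
\sum_{j\le0}2^{j(\frac Nm-1+\al+\frac1\varrho)}\|(b_j,\Pp u_j)\|_{L^\varrho(\R_+;L^m)}\les\|(b_0,u_0)\|_{\cE_0}.
\]
When admissible, the pair $(1/\al,p)$ gives the dispersive norm of \cite{FZZ}. For $N\ge4$, the pair $(2,\infty)$ gives the bound in $L^2(L^\infty)$ stated in the Introduction.
\end{rem}

\subsection{The uniqueness}
By \eqref{basic}, uniqueness in Theorem \ref{thm1} follows from the next proposition. Its proof is the Lagrangian argument of Danchin \cite{D14}. We include it because our velocity need not belong to $B^{N/p-1}$.

\begin{prop}\label{uniq}
Let $2\le p<2N$. Let $(b^1,u^1)$ and $(b^2,u^2)$ be solutions with the same data, such that
\[
b^m\in C([0,T];B^{N/p}),\qquad u^m\in L^2_T(B^{N/p}),\qquad\nb u^m\in L^1_T(B^{N/p}).
\]
If $\|b^1\|_{L^\infty_T(B^{N/p})}$ is small enough, then the two solutions coincide.
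\end{prop}

\begin{proof}
By embedding we may assume that $N<p<2N$. Composition with a bi-Lipschitz map is then bounded on $B:=B^{N/p}$, by interpolation between $L^p$ and $\dot W^{1,p}$. Let $\Psi^m$ be the flow of $u^m$, and put $\bar u^m=u^m\circ\Psi^m$ and $H^m=D\Psi^m-\mathrm{Id}=\int_0^tD\bar u^m$. Solving $\pr_tD\Psi^m=(Du^m\circ\Psi^m)D\Psi^m$ in the algebra $\R\oplus B$, we see that $\|D\bar u^m\|_{L^1_\tau(B)}\to0$ as $\tau\to0$.

In Lagrangian coordinates the density is $\rho_0/\det D\Psi^m$, and the momentum equation becomes (see \cite{D14})
\[
\rho_0\pr_t\bar u^m-\cA\bar u^m=\dv\big(\Sigma_1(H^m)D\bar u^m+\Sigma_2(H^m,b_0)\big).
\]
Here $\Sigma_1$ and $\Sigma_2$ are smooth near the origin and vanish there. By \eqref{prod}, $\pr_t\bar u^m\in L^1_\tau(B^{N/p-1})$. So $\delta\bar u=\bar u^2-\bar u^1$ belongs to $C([0,\tau];B^{N/p-1})$ and vanishes at $t=0$. Move the term $b_0\pr_t\delta\bar u$ to the right side, and put
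\[
\Delta(\tau)=\|\pr_t\delta\bar u\|_{L^1_\tau(B^{N/p-1})}+\|D\delta\bar u\|_{L^1_\tau(B)} .
\]
The heat estimate and Proposition \ref{besov} give
\[
\Delta(\tau)\les\big(\|b_0\|_B+\tau+\|D\bar u^1\|_{L^1_\tau(B)}+\|D\bar u^2\|_{L^1_\tau(B)}\big)\Delta(\tau).
\]
Hence $\delta\bar u=0$ for small $\tau$, and the solutions coincide on $[0,\tau]$. The set of times up to which they coincide is closed, and by this argument it is open.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
\subsection{Proof of (i)}
Put $\kappa=1+\frac12P''(1)\ne0$, and write $y=(y_1,y')$. Fix a real nonzero $\Phi_*\in\mathcal S$ with spectrum in $\{1\le|\xi_1|\le2,\ |\xi'|\le1\}$. For $A\ge1$, let $\Phi$ solve
\begin{equation}\label{HJ}
\pr_\tau\Phi+\tfrac\kappa2(\pr_1\Phi)^2=\tfrac12\pr_1^2\Phi,\qquad\Phi(0)=A\Phi_* .
\end{equation}
By the Cole--Hopf formula, $\Phi=-\kappa^{-1}\log\big(e^{\tau\pr_1^2/2}e^{-\kappa A\Phi_*}\big)$. So $\Phi$ is global and smooth with values in $\mathcal S$. Put $\varphi=\pr_1\Phi$.

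\medskip\noindent{\bf Step (I): Growth for Burgers' equation.}
Write $\varphi(\tau)=Aw(A\tau)$. Then
\[
\pr_tw+\kappa w\pr_1w=\frac1{2A}\pr_1^2w,\qquad w(0)=\pr_1\Phi_* .
\]
The maximum principle gives $\kappa\pr_1w\le1/t$, and the $L^1_{y_1}$ norm of $w$ does not increase. Hence $\|w\|_{L^\infty_{y_1}}^2\les t^{-1}\|w(0)\|_{L^1_{y_1}}$ for each $y'$. It follows that $\|w(t)\|_{L^2}^2\le Ct^{-1/2}$, with $C$ independent of $A$. So there is $t_0$, independent of $A$, such that $\|w(t_0)\|_{L^2}^2\le\frac12\|w(0)\|_{L^2}^2$. The energy identity then yields
\[
\int_0^{t_0}\|\pr_1w\|_{L^2}^2\,dt\gtrsim A .
\]
For $\sigma\ge1$ we have $\|\pr_1w\|_{L^2}^2\les\||\pr_1|^\sigma w\|_{L^2}^{2/\sigma}$, because $\|w\|_{L^2}$ is bounded. For $\sigma\ge2$ we also apply H\"older's inequality in time. With $\tau_0=t_0/A$, we obtain
\begin{equation}\label{grow}
\int_0^{\tau_0}\||\pr_1|^{s+2}\varphi\|_{L^2}\,d\tau\gtrsim A^{1+s/2},\qquad\sup_{\tau\le\tau_0}\||\pr_1|^s\varphi\|_{L^2}\gtrsim A^{1+s/2}\quad\text{if }s\ge1 .
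\end{equation}
Note that $s>0$ always, and that $s>1$ if $N\ge3$.

\medskip\noindent{\bf Step (II): The data.}
For small $\eps,\eta>0$, put $\nb_\eta=(\pr_1,\eta\nb')$ and
\[
(b_0,u_0)(x)=\eps A\,(\pr_1\Phi_*,\nb_\eta\Phi_*)(\eps x_1,\eps\eta x').
\]
Then $u_0$ is a gradient, and the spectrum lies in $|\xi|\approx\eps$. Therefore
\[
\|(b_0,u_0)\|_{\dot B^s_{2,1}}\le C_*A\eps^\al\eta^{-(N-1)/2}.
\]
We define $\eta$ by setting the right side equal to $\delta$. Fix $A$ and $\delta$, and let $\eps\to0$. Since $\al>\frac{N-1}4$,
\begin{equation}\label{eta}
\eta^2/\eps\approx\eps^{\frac{4\al}{N-1}-1}\longrightarrow0 .
\end{equation}

\medskip\noindent{\bf Step (III): Approximation.}
In this step the constants may depend on $A$, but not on $\eps$ or $\eta$. Let $c=\sqrt{P'(\rho)}$, and introduce the symmetrizing variable $\int_1^\rho\sqrt{P'(\varrho)}\,d\varrho/\varrho$. Write this variable and $u$ as $\eps a(\tau,y)$ and $\eps U(\tau,y)$, where
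\[
\tau=\eps^2t,\qquad y=(\eps(x_1-t),\ \eps\eta x').
\]
Then \eqref{CNS} becomes
\begin{equation}\label{resc}
\begin{cases}
\pr_\tau a+\eps^{-1}(\dv_\eta U-\pr_1a)+U\cdot\nb_\eta a+c_\eps(a)\dv_\eta U=0,\\
\pr_\tau U+\eps^{-1}(\nb_\eta a-\pr_1U)+U\cdot\nb_\eta U+c_\eps(a)\nb_\eta a=(1+\eps e_\eps(a))\cA_\eta U .
\end{cases}
\end{equation}
Here $c=1+\eps c_\eps(a)$ and $\rho^{-1}=1+\eps e_\eps(a)$. The functions $c_\eps$ and $e_\eps$ vanish at $0$ and are smooth on bounded sets, uniformly in $\eps$. Moreover $c_\eps(a)=(\kappa-1)a+O(\eps a^2)$.

Set
\[
a^{ap}=\varphi+\tfrac\eps2\pr_1\varphi,\qquad U^{ap}=\nb_\eta\Phi .
\]
Insert these in \eqref{resc}. Up to $O(\eps+\eta^2)$ in every Sobolev space, the two residuals are
\[
\pr_\tau\varphi+\kappa\varphi\pr_1\varphi-\tfrac12\pr_1^2\varphi+\eps^{-1}\eta^2\Delta'\Phi\qquad\text{and}\qquad\nb_\eta\big(\pr_\tau\Phi+\tfrac\kappa2\varphi^2-\tfrac12\pr_1^2\Phi\big).
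\]
By \eqref{HJ}, both are $O(\eps+\eta^2/\eps)$ on $[0,\tau_0]$.

Fix an integer $m>\max\{s+2,\frac N2+2\}$. For fixed $\eps$ and $\eta$, the classical theory \cite{Ka} gives a local $H^m$ solution, which continues as long as its $H^m$ norm is bounded and $\rho$ stays near $1$. Let $V=(V_a,V_U)=(a-a^{ap},U-U^{ap})$. Initially $\|V\|_{H^m}=O(\eps)$. We estimate $V$ in $H^m$, as in \cite{KMa}, as long as $\|V\|_{H^m}\le1$.

The terms containing $\eps^{-1}$ form a skew-symmetric operator with constant coefficients, so they drop out. The other first order terms are symmetric. Integration by parts and the usual commutator estimate bound their contribution by $C\|V\|_{H^m}^2$. The same bound holds for $\eps(e_\eps(a)-e_\eps(a^{ap}))\cA_\eta U^{ap}$. The term $\cA_\eta V_U$ gives the dissipation $\min\{\mu,1\}\|\nb_\eta V_U\|_{H^m}^2$. Finally, integrating by parts once in the top order term and using $\|\cA_\eta V_U\|_{H^{m-1}}\les\|\nb_\eta V_U\|_{H^m}$, we have
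\[
\eps\big|(e_\eps(a)\cA_\eta V_U,V_U)_{H^m}\big|\le C\eps\big(\|\nb_\eta V_U\|_{H^m}^2+\|V\|_{H^m}^2\big).
\]
For small $\eps$ we conclude that
\[
\frac d{d\tau}\|V\|_{H^m}^2\le C\|V\|_{H^m}^2+C(\eps+\eta^2/\eps)^2 .
\]
By \eqref{eta}, the solution exists on $[0,\tau_0]$ for small $\eps$, and $V\to0$ in $C([0,\tau_0];H^m)$. In the variables $(\tau,y)$ we therefore have $\eps^{-1}b\to\varphi$ in this space. The same is true of $\eps^{-1}b_L$, since the rescaled frequency cutoff tends to the identity strongly.

\medskip\noindent{\bf Step (IV): Conclusion.}
Let $T=\tau_0/\eps^2$. For $\sigma\in\{s,s+2\}$, uniformly in $t\le T$,
\[
\|b_L(t)\|_{\dot B^\sigma_{2,1}}\gtrsim\||\pr_1|^\sigma b_L(t)\|_{L^2}=\eps^{\sigma-s}\frac\delta{C_*A}\Big(\||\pr_1|^\sigma\varphi(\eps^2t)\|_{L^2}+o(1)\Big).
\]
By \eqref{grow}, the norms in (i) are at least $c\,\delta A^{s/2}$ for small $\eps$, with $c>0$ independent of $A$. It remains to choose $A$ large, and then $\eps$ small. \qed

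\subsection{Proof of (ii)}
Let $\vartheta\in C_c^\infty(0,1)$ be nonnegative and nonzero, and let $c>0$ be a small constant. Take $u_0=0$ and
\[
\hat b_0(\xi)=\vartheta\Big(\frac{|\xi|-\eps}{c\eps^2}\Big).
\]
Then $\|b_0\|_{\dot B^s_{2,1}}\approx\eps^{s+(N+1)/2}$ and $\int\hat b_0\,d\xi\approx\eps^{N+1}$. Let $t\le T:=\eps^{-2}$, and let $M_\eps$ be the value of $M$ on the sphere $|\xi|=\eps$. On the support of $\hat b_0$ we have $|e^{tM(\xi)}-e^{tM_\eps}|\les c$. The energy identity gives $|e^{tM_\eps}(1,0)^T|\ge e^{-1}$. Hence the solution of the linearized system satisfies $|(b,d)(t,0)|\gtrsim\eps^{N+1}$. Its spectrum lies in $|\xi|\approx\eps$, so $\|d\|_{L^\infty}\les\|u\|_{L^\infty}$. Therefore
\[
\|(b,u)\|_{L^2_T(L^\infty)}\gtrsim\eps^N\approx\eps^{\frac12-\al}\|b_0\|_{\dot B^s_{2,1}} .
\]
Fix $\eps$ small in terms of $\delta$, and multiply the data by $\gamma\to0$. By the classical $H^m$ theory, the nonlinear solution exists on $[0,T]$, and it differs from the linear one by $O(\gamma^2)$ in $L^\infty$. This proves (ii). \qed

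\section{Appendix}
\subsection{Proof of Lemma \ref{lemE}}
The grids are nested and $r\ge2$, which gives \eqref{E1}. Estimate \eqref{E2} is H\"older's inequality on each cube, followed by $\ell^m\subset\ell^r$.

For \eqref{E3}, write $f=2^{jN}\Gamma(2^j\cdot)*f$ with $\Gamma\in\mathcal S$, and let $R=4^{-j}\ge2^{-j}$. Young's inequality gives, for $Q\in\mathcal Q_j$,
\[
\|f\|_{L^m(Q)}\les2^{jN(\frac12-\frac1m)}\sum_{Q'\in\mathcal Q_j}\Big(1+\frac{\operatorname{dist}(Q,Q')}R\Big)^{-N-1}\|f\|_{L^2(Q')} .
\]
Take the $\ell^m$ norm in $Q$, and use $\ell^r\subset\ell^m$.

For the multiplier bound we may rescale to $j=0$. Let $\vartheta\in C_c^\infty$ satisfy $\sum_{\nu\in\Z^N}\vartheta(\cdot-\nu)=1$, and put $\Gamma_\nu=\vartheta(\cdot-\nu)\mathcal F^{-1}a$. Then $\widehat{\Gamma_\nu}$ is a constant times $(e^{-\ii\nu\cdot\xi}\hat\vartheta)*a$. Integrating by parts $N+1$ times gives $\|\widehat{\Gamma_\nu}\|_{L^\infty}\les(1+|\nu|)^{-N-1}$. On a unit cube $Q$, the function $\Gamma_\nu*f$ depends only on the values of $f$ in a bounded neighborhood of $Q-\nu$. So Plancherel's theorem gives $\|\Gamma_\nu*f\|_{E_0}\les(1+|\nu|)^{-N-1}\|f\|_{E_0}$, and we sum over $\nu$. \qed

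\subsection{Proof of Proposition \ref{free}}
After rescaling, $\psi_0$ has spectrum in $\widetilde\cC$ and $|J|\le L:=2^{-l}$. Let $\|\psi_0\|_{L^2}=\|\psi'_0\|_{L^2}=1$. We have to prove
\begin{equation}\label{unit}
\|\psi\psi'\|_{L^2(J\times\R^N)}\les L^{\frac12-\al_N},\qquad\|G\psi\|_{L^2(J;L^{p_1})}\les L^{\frac12-\al_N}\|G\|_{L^{p_2}} .
\end{equation}

\medskip\noindent\emph{The case $N\ge4$.}
By \eqref{Str}, $\psi$ is bounded in $L^2_t(L^m)$ whenever $\frac1m\le\frac12-\frac1{N-1}$. Taking $m=\infty$ gives the first estimate. Taking $\frac1m=\frac1{p_1}-\frac1{p_2}$ gives the second. This choice is allowed, because
\[
\frac1p-\frac1{\overline p}\le\frac12-\frac2N,\qquad\frac1{\underline p}-\frac1p<\frac1{2N}.
\]

\medskip\noindent\emph{The case $N=2$.}
By \eqref{Str} with $(\varrho,m)=(4,\infty)$, we have $\|\psi\|_{L^2(J;L^\infty)}\les L^{1/4}$. This settles everything except the pair $(\underline p,p)$. For that pair, Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality on circles give $\|\psi\|_{L^\infty_xL^2_t}\les1$. Interpolating with $\|\psi\|_{L^2(J\times\R^2)}\le L^{1/2}$, we get
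\[
\|G\psi\|_{L^2(J;L^2)}\le\|G\|_{L^p}\|\psi\|_{L^{p^*}_xL^2(J)}\les L^{1/p^*}\|G\|_{L^p}.
\]
Also $\|G\psi\|_{L^2(J;L^{2p/(p+2)})}\le L^{1/2}\|G\|_{L^p}$. Since $p<4$, we have $1/p^*<\frac14$. Interpolating these two bounds gives \eqref{unit} if $\underline p$ is close enough to $2$.

\medskip\noindent\emph{The case $N=3$.}
The first estimate is proved by the argument of \cite{KM}. Apply the Cauchy--Schwarz inequality to the space-time Fourier transform of $\psi\psi'$. It then suffices to bound, uniformly in $\tau\ge|\xi|>0$,
\[
\int_{|\xi'|\le3}\delta(\tau-|\xi'|-|\xi-\xi'|)\,d\xi'=\frac{2\pi}{|\xi|}\int_{0\le\varrho\le3,\ |2\varrho-\tau|\le|\xi|}\varrho(\tau-\varrho)\,d\varrho .
\]
The domain of the last integral has length at most $\min\{3,|\xi|\}$, and on it $\tau-\varrho\le|\xi|+3$. So the expression is bounded.

We prove the second estimate, on $J=\R$, for all $2\le p_1\le p_2<2p_1$. This covers the pairs \eqref{pairs}, since $p<6$. The Stein--Tomas theorem \cite[Chapter IX]{St} states that $\|\widehat{a\,d\sigma}\|_{L^4(\R^3)}\les\|a\|_{L^2(S^2)}$. With Plancherel's theorem in $t$ and Minkowski's inequality, it gives $\|\psi\|_{L^4_xL^2_t}\les1$. Hence
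\begin{equation}\label{24}
\|G\psi\|_{L^2_t(L^2)}\les\|G\|_{L^4}.
\end{equation}
Next we claim that
\begin{equation}\label{mm}
\|G\psi\|_{L^2_t(L^m)}\les\|G\|_{L^m}\qquad(2\le m<\infty).
\end{equation}
The kernel $\Gamma$ of $e^{\ii t\Lm}$, smoothly localized near $\widetilde\cC$, satisfies
\[
|\Gamma(t,x)|\les(1+|t|)^{-1}\big(1+\big||t|-|x|\big|\big)^{-2}.
\]
Put $k(t)=\|\Gamma(t,x-x')G(x)G(x')\|_{L^m(dx\,dx')}$. By the $TT^*$ argument, H\"older's inequality in $(x,x')$ and Young's inequality in $t$, the square of the left side of \eqref{mm} is at most $C\|k\|_{L^1(\R)}$. Integrating first in $t$, we find
\[
\int(1+|t|)^mk(t)^m\,dt\les\|G\|_{L^m}^{2m}.
\]
As $m<\infty$, the function $(1+|t|)^{-1}$ belongs to $L^{m'}(\R)$. So $\|k\|_{L^1}\les\|G\|_{L^m}^2$, which proves \eqref{mm}.

Finally, given $2\le p_1\le p_2<2p_1$, there are $\vartheta\in(0,1]$ and $m\in[2,\infty)$ such that
\[
\frac1{p_1}=\frac{1-\vartheta}2+\frac\vartheta m,\qquad\frac1{p_2}=\frac{1-\vartheta}4+\frac\vartheta m .
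\]
Write $|G\psi|=(|G|^{p_2/4}|\psi|)^{1-\vartheta}(|G|^{p_2/m}|\psi|)^\vartheta$. H\"older's inequality, \eqref{24} and \eqref{mm} give \eqref{unit}. \qed

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{CD} F. Charve, R. Danchin, A global existence result for the compressible Navier--Stokes equations in the critical $L^p$ framework, Arch. Ration. Mech. Anal. 198 (2010), 233--271.
\bibitem{CMZ10} Q. Chen, C. Miao, Z. Zhang, Global well-posedness for compressible Navier--Stokes equations with highly oscillating initial velocity, Comm. Pure Appl. Math. 63 (2010), 1173--1224.
\bibitem{CMZ15} Q. Chen, C. Miao, Z. Zhang, On the ill-posedness of the compressible Navier--Stokes equations in the critical Besov spaces, Rev. Mat. Iberoam. 31 (2015), 1375--1402.
\bibitem{CG} R. Chen, Z. Guo, Heat-wave semigroup estimates and the compressible Navier--Stokes equations, arXiv:2611.22127.
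\bibitem{D00} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, Invent. Math. 141 (2000), 579--614.
\bibitem{D02} R. Danchin, Zero Mach number limit in critical spaces for compressible Navier--Stokes equations, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 27--75.
\bibitem{D07} R. Danchin, Well-posedness in critical spaces for barotropic viscous fluids with truly not constant density, Comm. Partial Differential Equations 32 (2007), 1373--1397.
\bibitem{D14} R. Danchin, A Lagrangian approach for the compressible Navier--Stokes equations, Ann. Inst. Fourier 64 (2014), 753--791.
\bibitem{DKR} A. Dekkers, V. Khodygo, A. Rozanova-Pierrat, Models of nonlinear acoustics viewed as an approximation of the Navier--Stokes and Euler compressible isentropic systems, arXiv:1811.10850.
\bibitem{DG} B. Desjardins, E. Grenier, Low Mach number limit of viscous compressible flows in the whole space, Proc. R. Soc. Lond. A 455 (1999), 2271--2279.
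\bibitem{FZZ} D. Fang, T. Zhang, R. Zi, Global solutions to the isentropic compressible Navier--Stokes equations with a class of large initial data, arXiv:1608.06447.
\bibitem{Fu} M. Fujii, Low Mach number limit of the global solution to the compressible Navier--Stokes system for large data in the critical Besov space, arXiv:2210.08743.
\bibitem{GSY} Z. Guo, Z. Song, M. Yang, Global well-posedness for the 3D compressible Navier--Stokes equations in optimal Besov space, arXiv:2509.17005.
\bibitem{Ha} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, Arch. Ration. Mech. Anal. 202 (2011), 427--460.
\bibitem{IO} T. Iwabuchi, T. Ogawa, Ill-posedness for the compressible Navier--Stokes equations under barotropic condition in limiting Besov spaces, J. Math. Soc. Japan 74 (2022), 353--394.
\bibitem{Ka} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, Thesis, Kyoto University, 1983.
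\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998), 955--980.
\bibitem{KM} S. Klainerman, M. Machedon, Space-time estimates for null forms and the local existence theorem, Comm. Pure Appl. Math. 46 (1993), 1221--1268.
\bibitem{KMa} S. Klainerman, A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, Comm. Pure Appl. Math. 34 (1981), 481--524.
\bibitem{Li} H. Lindblad, Counterexamples to local existence for quasilinear wave equations, Math. Res. Lett. 5 (1998), 605--622.
\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.
\bibitem{ST} H. Smith, D. Tataru, Sharp local well-posedness results for the nonlinear wave equation, Ann. of Math. 162 (2005), 291--366.
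\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
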